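\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[body={13cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Stab}{Stab}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\G{{\mathbb G}}
\def\A{{\mathbb A}}
\def\I{{\mathbb I}}
\def\OO{{\mathbb O}}
\def\X{{\mathbf X}}
\def\E{{\mathcal E}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\QQ{{\mathfrak Q}}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title[Integral Points and Auxiliary Primes]
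{Integral Points and Auxiliary Primes for Groups of Multiplicative Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{\it Abstract}

We show that the existence of integral points on a model of level $\m$ of any torsor under a group of multiplicative type is decided by ray class fields modulo $\m q$, where $q$ is a single prime number of polynomial size. The number of auxiliary prime ideals and the order of magnitude of their ramification are best possible. We determine exactly when $q$ can be omitted, and prove that it can always be replaced by primes independent of the model if and only if Leopoldt's conjecture holds.

\bigskip

{\it MSC classification} : 11E72, 11G35, 11R27, 11R37, 14F22, 14G12, 20G30

\bigskip

{\it Keywords} : integral point, group of multiplicative type, Brauer-Manin obstruction, conductor, Leopoldt's conjecture, sum of two squares.

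\section*{Introduction}

Colliot-Th\'el\`ene and Xu applied the Brauer-Manin obstruction to integral points of homogeneous spaces in \cite{CTX}. Harari \cite{Ha} proved that it is the only obstruction for torsors under tori, and connected groups and their homogeneous spaces were treated by Demarche \cite{Dem} and by Borovoi and Demarche \cite{BD}. To solve a given equation, one must know which classes to test. Wei and Xu answered this for multi-norm tori in \cite{WX1} and for trivial torsors under groups of multiplicative type in \cite{WX2} (Theorems 1.10 and 2.4). They constructed groups of ideles, called admissible, whose class fields decide the question. These fields ramify at auxiliary primes, chosen one at a time against the cosets in a group of $S$-units which grows with the model. No bound is given for the number of these primes, for their size or for their ramification. For some norm form equations, ring class fields are known to suffice under hypotheses on the units (see \cite{LSD} and \cite{YL}).

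In this paper we give a construction with all three bounds. It applies to every torsor over a number field $F$, trivial or not. Let $\m$ be a level of the model, that is, a modulus for the congruence conditions which it imposes. We attach to $\m$ an explicit integer $e$, bounded by a fixed power of the norm $N\m$ (see Definition \ref{level}). Theorem \ref{main} gives an admissible group of conductor dividing $\m\q$ such that

1) $\q$ is a product of $s$ prime ideals above one prime number $q$, where $s$ is the number of infinite places of $F$;

2) the inertia groups at $\q$ are killed by $ce$, where $c$ is explicit and independent of the model;

3) $q$ is bounded by a polynomial in $e$ and the discriminant of a splitting field.

One would like to remove $\q$, or at least to have a conductor which is a bounded multiple of $\m$. We show that this is impossible in general. Neither the number $s$ in 1) nor the order of magnitude of $ce$ in 2) can be lowered, and the conductor can exceed the level by a power of $N\m$ (Theorem \ref{dich}, Corollary \ref{size} and Proposition \ref{number}). More precisely, for each embedded group and each finite set $S$ of primes, Theorem \ref{dich} gives a necessary and sufficient condition for $S$ to serve as the auxiliary set of all models. That such a set always exists is equivalent to Leopoldt's conjecture (Corollary \ref{leo}). These results are unconditional. The best exponent of $e$ in the size of the auxiliary modulus is found only under Leopoldt's conjecture, hence for splitting fields abelian over $\Q$. It is then $1$, whenever an auxiliary modulus is needed at all.

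The reduction to a congruence property of units, of the kind proved by Chevalley \cite{Ch}, follows \cite{WX1} and \cite{WX2}, where the roots of unity at the bad primes also appear. Units modulo a prime number were studied by Kitaoka (see \cite{Ki}). A link between Leopoldt's conjecture and inertia at tame primes goes back to Iwasawa (see \cite{Sa}).

Section 1 contains the construction. In Section 2 we express it by a finite subgroup of the Brauer group. Section 3 decides when auxiliary primes are needed and proves the lower bounds. In Section 4 we apply this to norm equations and to sums of two squares.

We use the following notation. The ring of integers of $F$ is $o_F$, the set of places is $\Omega_F$, the set of infinite places is $\infty_F$, and $s=\sharp\infty_F$. We put $o_{F_\p}=F_\p$ for $\p\in\infty_F$. The adeles and ideles are $\A_F$ and $\I_F$. The same notation is used for products of number fields. The letters $\m$, $\n$, $\q$ denote non-zero ideals of $o_F$.

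Let $G$ be a group of multiplicative type over $F$, possibly disconnected, with character group $\hat G$. A {\it model} is a separated $o_F$-scheme $\X$ of finite type whose generic fiber $X$ is a $G$-torsor and for which
$$\X(\OO):=\prod_{\p\in\Omega_F}\X(o_{F_\p})\subseteq X(\A_F)$$
is not empty. Then $\X(o_F)=X(F)\cap\X(\OO)$. The stabilizer $\Stab(\X)$ of $\X(\OO)$ in $G(\A_F)$ is open and contains $G(F_\p)$ for $\p\in\infty_F$ (see \S 1 in \cite{WX2}). As usual, $\Br_1(X)$ is the kernel of $\Br(X)\to\Br(X_{\bar F})$ and $\Br_a(X)$ is its quotient by the image of $\Br(F)$. A superscript $\mathfrak s$ on a set of adelic points denotes the subset orthogonal to $\mathfrak s$ under the Brauer-Manin pairing.

\section{Admissible groups with one auxiliary prime}

Fix an exact sequence
\begin{equation}\label{res}
1\longrightarrow G\longrightarrow P=R_{A/F}(\G_m)\xrightarrow{\ \nu\ }T\longrightarrow 1,
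\end{equation}
where $A=\prod_iA_i$ is a finite product of finite extensions of $F$ and $T$ is a torus. Fix also a homomorphism $\mu:T\to P$ with $\nu\circ\mu=[l]$ and $l\geq2$. Such data exist by Lemma 1.1 and (1.2) in \cite{WX2}, and any choice is allowed. Since $H^1(F,P)=0$, every $G$-torsor is isomorphic to $X_t=\nu^{-1}(t)$ for some $t\in T(F)$. We identify the generic fiber of a model with such an $X_t$, so that $\X(\OO)\subseteq P(\A_F)=\I_A$.

Let $E$ be a finite Galois extension of $\Q$ containing $F$ and the $A_i$, and let $D_E$ be the absolute value of its discriminant. Put
$$\Pi=\Gal(E/\Q),\quad \Gamma=\Gal(E/F),\quad d=[E:\Q],\quad \E=o_E^\times .$$
Let $W$ be the group of roots of unity in $E$ and $w=\sharp W$. For a $\Gamma$-module $B$ write
$$P\pt B=\Hom_\Gamma(\hat P,B)=\prod_iB^{\Gal(E/A_i)}\quad\text{and}\quad T\pt B=\Hom_\Gamma(\hat T,B).$$
The maps $\nu$ and $\mu$ act on these groups. For $B=E^\times$ and $B=\I_E$ one recovers the rational and the adelic points of $P$ and $T$.

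Let $U(\m)\subseteq\I_E$ consist of the ideles which are units at all finite primes and are congruent to $1$ modulo $\m$, with no condition at infinity. Put
$$\E(\m)=E^\times\cap U(\m)\quad\text{and}\quad G(\m)=G(\A_F)\cap P\pt{U(\m)}.$$

\begin{definition}\label{level}
An ideal $\m$ is neat if $\E(\m)$ is torsion free. A level of $\X$ is a neat ideal $\m$ with $G(\m)\subseteq\Stab(\X)$. We denote by $e=e(\m)$ the largest divisor of the exponent of $(o_E/\m o_E)^\times$ whose prime factors all divide $l$.
\end{definition}

Every ideal which does not divide $w$ is neat. So neatness excludes finitely many ideals, and each of them becomes neat when multiplied by any prime not dividing $w$. Every model has a level because its stabilizer is open. Clearly $e\leq(N\m)^d$.

All neat ideals occur as levels. Let $g\in G(\A_F)$ be a unit at all finite primes and choose $\alpha\in o_A$ with $\alpha\equiv g \bmod \m$. The equation $(\alpha+x)y=1$, with $x$ in the $o_F$-module $\m o_A$ and $y$ in $o_A$, defines an affine $o_F$-scheme with generic fiber $P$. The closure $\mathbf G_{g,\m}$ of $G$ in it is a model with
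$$\mathbf G_{g,\m}(\OO)=gG(\m)\quad\text{and}\quad\Stab(\mathbf G_{g,\m})=G(\m).$$

\begin{definition}\label{adm}
An open subgroup $\Xi$ of $\I_A$ containing $\Stab(\X)$ is $\X$-admissible if
\begin{equation}\label{eq}
X_t(\A_F)\cap A^\times\Xi=\Stab(\X)\cdot X_t(F)
\end{equation}
holds for $t=1$. It is strongly $\X$-admissible if (\ref{eq}) holds for all $t\in T(F)$.
\end{definition}

The first notion is Definition 1.9 in \cite{WX2}. The second will let us dispense with a rational point. For an open subgroup $\Xi$ of $\I_A$ and a finite prime $\p$ of $F$, let $I_\p(\Xi)$ be the image of $o_{A_\p}^\times$ in the finite group $\I_A/A^\times\Xi$, where $A_\p=A\otimes_FF_\p$. We say that $\Xi$ is {\it ramified} at $\p$ if $I_\p(\Xi)\neq1$. We say that its {\it conductor divides} $\n$ if $A^\times\Xi$ contains all elements of $P\pt{U(\n)}$ with trivial infinite components.

\begin{lem}\label{crit}
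Let $\m$ be a level of $\X$ and $U$ be a $\Gamma$-stable open subgroup of $U(\m)$. If
\begin{equation}\label{lift}
T\pt{E^\times\cap U}\subseteq\nu(P\pt{\E(\m)}),
\end{equation}
then $\Xi=\Stab(\X)\cdot P\pt U$ is strongly $\X$-admissible. Moreover, (\ref{lift}) holds if $E^\times\cap U\subseteq W\E^{le}$.
\end{lem}
\begin{proof}
The group $\Xi$ is open, and the right side of (\ref{eq}) is contained in the left side. Let $x=\alpha gy\in X_t(\A_F)$ with $\alpha\in A^\times$, $g\in\Stab(\X)$ and $y\in P\pt U$. Then
$$\nu(y)=t\,\nu(\alpha)^{-1}\in T\pt U\cap T\pt{E^\times}=T\pt{E^\times\cap U}.$$
By (\ref{lift}) there is $u\in P\pt{\E(\m)}$ with $\nu(u)=\nu(y)$. Hence $\alpha u\in X_t(F)$ and $yu^{-1}\in G(\m)$. The factorization $x=(gyu^{-1})(\alpha u)$ proves (\ref{eq}).

Suppose $E^\times\cap U\subseteq W\E^{le}$, and write the exponent of $(o_E/\m o_E)^\times$ as $ee'$. Let $u=\zeta v^{le}\in E^\times\cap U$ with $\zeta\in W$ and $v\in\E$. In the equation
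$$u^{e'}=\zeta^{e'}(v^{ee'})^l,$$
both $u$ and $v^{ee'}$ belong to $\E(\m)$, so $\zeta^{e'}=1$ by neatness. As $e'$ is prime to $l$, this gives $u\in\E(\m)^l$. Since $l$-th roots in $\E(\m)$ are unique, every element of $T\pt{E^\times\cap U}$ has the form $z^l=\nu(\mu(z))$ with $z\in T\pt{\E(\m)}$.
\end{proof}

We look for a prime number at which the discrete logarithms of the units behave like their archimedean logarithms. Fix $v_0\in\infty_E$ and $\tau_1,\dots,\tau_s\in\Pi$ such that the places $\tau_jv_0$ lie above the $s$ infinite places of $F$. Put $\Sigma=\bigcup_j\Gamma\tau_j$. This union is disjoint and $\Sigma v_0=\infty_E$. The group $\Pi$ acts on $Y=\Hom(\E,\Z)$ by $(\tau\phi)(u)=\phi(\tau^{-1}u)$. For a finitely generated abelian group $B$ and a prime number $p$, write $B_p=B\otimes\Z_p$.

\begin{lem}\label{phi}
There is $\phi\in Y$ such that $d^2Y_p\subseteq\sum_{\tau\in\Sigma}\Z_p\,\tau\phi$ for every prime $p\mid l$.
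\end{lem}
\begin{proof}
Let $Y'$ be the quotient of the permutation module $\Z[\infty_E]$ by the sum of its basis elements. By Dirichlet's unit theorem, $v\mapsto\log|\cdot|_v$ induces a $\Pi$-isomorphism $Y'\otimes\mathbb R\cong Y\otimes\mathbb R$. Comparing characters gives $Y'\otimes\Q_p\cong Y\otimes\Q_p$.

Let $\mathfrak M$ be a maximal order of $\Q_p[\Pi]$ containing $\Z_p[\Pi]$. Then $d\,\mathfrak M\subseteq\Z_p[\Pi]$, and two $\mathfrak M$-lattices which span isomorphic $\Q_p[\Pi]$-modules are isomorphic (Theorems 41.1 and 18.10 in \cite{Re}). Choose an isomorphism $\iota:\mathfrak MY'_p\to\mathfrak MY_p$ of $\mathfrak M$-lattices. Then
$$d^2Y_p\subseteq d\,\iota(d\,\mathfrak MY'_p)\subseteq d\,\iota(Y'_p)\subseteq d\,\mathfrak MY_p\subseteq Y_p .$$
Since $\Sigma v_0$ generates $Y'$, the element $\phi_p=d\,\iota(v_0)$ of $Y_p$ has the required property at $p$. By Nakayama's lemma, so has every element congruent to $\phi_p$ modulo $pd^2Y_p$. The Chinese remainder theorem now gives $\phi$.
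\end{proof}

Once $\E$ is known, $\phi$ can be found by a search in $Y/ld^2Y$. It does not depend on the model.

\begin{definition}
Let $\phi\in Y$ be arbitrary and $k\geq2$. A prime $\QQ$ of $E$ is a $(\phi,k)$-prime if it lies above a prime number $q\equiv1\bmod k$ which splits completely in $E$, and there is a primitive $k$-th root of unity $\zeta\in o_E/\QQ$ with
$$u^{(q-1)/k}\equiv\zeta^{w\phi(u)}\bmod\QQ\quad\text{for all }u\in\E.$$
\end{definition}

Let $E_k$ be the field generated over $E$ by all $k$-th roots of all elements of $\E$. It is Galois over $\Q$. We write $\zeta_M$ for a primitive $M$-th root of unity.

\begin{lem}\label{prime}
Let $\phi\in Y$, $k\geq2$ and $M\geq1$. Let $b$ be an integer prime to $M$ such that $\zeta_M\mapsto\zeta_M^b$ is the identity on $E_k\cap\Q(\zeta_M)$, for example $b=1$. Then there is a $(\phi,k)$-prime above a prime number $q$ with
$$q\equiv b\bmod M\quad\text{and}\quad q\leq(2D_EM)^{C},$$
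where $C$ is effective and depends only on $d$ and $k$.
\end{lem}
\begin{proof}
Let $E^{\rm cyc}$ be generated over $E$ by all roots of unity. If $u\in\E$ is a $k$-th power in $E^{\rm cyc}$, then $x^k-u$ has abelian Galois group over $E$. By Schinzel's theorem (Theorem 2 in \cite{Sch}), this implies that $u^w$ is a $k$-th power in $E$, so that $k\mid w\phi(u)$. Kummer theory therefore gives an automorphism $\sigma_0$ of $E_kE^{\rm cyc}$ over $E^{\rm cyc}$ with
$$\sigma_0(u^{1/k})=\zeta_k^{w\phi(u)}u^{1/k}\quad\text{for all }u\in\E.$$
By the assumption on $b$, there is $\sigma\in\Gal(E_k(\zeta_M)/\Q)$ which agrees with $\sigma_0$ on $E_k$ and sends $\zeta_M$ to $\zeta_M^b$. An unramified prime of $E_k(\zeta_M)$ with Frobenius element $\sigma$ lies above a $(\phi,k)$-prime with $q\equiv b\bmod M$.

We use the theorem of Weiss \cite{We}, made explicit in Theorem 1.1 of \cite{TZ}. Suppose an element of the Galois group of a finite Galois extension of $\Q$ lies in an abelian subgroup with fixed field $K$ of degree $n_K$. Then it is a Frobenius element above an unramified prime number
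$$q\leq(2n_K^{n_K}D_K\,N\mathfrak f)^{C_0},$$
where $\mathfrak f$ is the finite part of the conductor of the extension over $K$ and $C_0$ is an effective absolute constant.

In our case $\sigma$ fixes $K=E(\zeta_k)$, and $E_k(\zeta_M)/K$ is abelian. The extension $E_k/K$ has exponent dividing $k$ and is unramified at the finite primes not dividing $k$. At the primes dividing $k$, units congruent to $1$ modulo $k^3$ are $k$-th powers by Hensel's lemma. Hence $\mathfrak f\mid k^3M$. Finally $n_K\leq dk$ and $D_K\leq D_E^kk^{dk}$, which gives the bound.
\end{proof}

We come to the main result of this section.

\begin{thm}\label{main}
Put $c=wd^2l$ and let $\phi$ be as in Lemma \ref{phi}. Let $\X$ be a model of level $\m$ and $e=e(\m)$. Let $\QQ$ be any $(\phi,c)$-prime above a prime number $q\equiv1\bmod wce$, and put $\q=\prod_{j=1}^s(\tau_j\QQ\cap o_F)$. Then
$$\Xi=\Stab(\X)\cdot\{x\in P\pt{U(\m)}:\ x_\p\in(o_{A_\p}^\times)^{ce}\ \text{for all}\ \p\mid\q\}$$
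is strongly $\X$-admissible. Its conductor divides $\m\q$, and $ce$ kills $I_\p(\Xi)$ for $\p\mid\q$. One can choose
$$q\leq(2D_E\,e)^{C},$$
where $C$ is effective and depends only on $d$ and $l$.
\end{thm}
\begin{proof}
The existence of $\QQ$ and the bound follow from Lemma \ref{prime} with $b=1$, since $w$ is bounded in terms of $d$. As $le\mid q-1$, the definition of $e$ shows that $q$ is prime to $\m$. The primes of $E$ above $\q$ are the $\tau\QQ$ with $\tau\in\Sigma$. Let $U$ be the group of elements of $U(\m)$ which are $ce$-th powers at these primes. It is $\Gamma$-stable and contains $U(\m\q)$ by Hensel's lemma. Since $q$ splits completely in $E$, we have $\Xi=\Stab(\X)\cdot P\pt U$. This proves the assertions on ramification. By Lemma \ref{crit}, it remains to show that $E^\times\cap U\subseteq W\E^{le}$.

Let $\zeta$ be the root of unity attached to $\QQ$, and choose a primitive $ce$-th root of unity $\xi\in o_E/\QQ$ with $\xi^e=\zeta$. The map $u\mapsto u^{(q-1)/ce}$ kills $W$, and $\E/W$ is free. So there is $\psi\in Y$ with
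$$u^{(q-1)/ce}\equiv\xi^{\psi(u)}\bmod\QQ\quad\text{for all }u\in\E.$$
Raising to the power $e$ gives $\psi\equiv w\phi\bmod cY$. For $p\mid l$, put $Z=\sum_{\tau\in\Sigma}\Z_p\,\tau\psi$. Lemma \ref{phi} gives
$$wd^2Y_p\subseteq Z+l\cdot wd^2Y_p,$$
and therefore $wd^2Y_p\subseteq Z$ by Nakayama's lemma.

Let $u\in E^\times\cap U$. For $\tau\in\Sigma$, the unit $\tau^{-1}u$ is a $ce$-th power modulo $\QQ$, so $ce\mid(\tau\psi)(u)$. Hence $wd^2y(u)\in ce\Z_p$, that is, $y(u)\in le\Z_p$, for all $y\in Y$ and all $p\mid l$. Every prime factor of $le$ divides $l$. Thus $le\mid y(u)$ for all $y\in Y$, which means that $u\in W\E^{le}$.
\end{proof}

The residue symbol at $\QQ$ is prescribed only modulo $c$, not modulo $ce$. The Kummer extension $E_c$ is therefore independent of the model, and this is why the bound is polynomial in $e$.

\begin{cor}\label{ray}
With the notation of Theorem \ref{main}, $\X(o_F)\neq\emptyset$ if and only if there is $x=(x_i)_i\in\X(\OO)\subseteq\prod_i\I_{A_i}$ such that each $x_i$ has trivial Artin symbol in the ray class field of $A_i$ modulo $\m\q$.
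\end{cor}
\begin{proof}
The condition says that $x\in A^\times P\pt{U(\m\q)}$, which holds for an integral point. Conversely it implies $x\in A^\times\Xi$. By (\ref{eq}) there is $g\in\Stab(\X)$ with $g^{-1}x\in X(F)\cap\X(\OO)=\X(o_F)$.
\end{proof}

\section{Brauer-Manin obstruction}

Let $\X$, $\m$ and $\Xi$ be as in Theorem \ref{main}. The $i$-th component of the inclusion $X\subseteq P$ is an invertible function $f_i$ on $X_{A_i}$. Let $\chi=(\chi_i)_i$ be a homomorphism from $\I_A/A^\times\Xi$ to $\Q/\Z$. By class field theory, $\chi_i$ is a character of $\Gal(\bar F/A_i)$, and it defines a cyclic algebra $(\chi_i,f_i)$ over $X_{A_i}$.

\begin{definition}
We denote by $b(\Xi)$ the finite subgroup of $\Br_1(X)$ formed by the classes
$$\beta_\chi=\sum_i{\rm Cor}_{A_i/F}(\chi_i,f_i),\qquad\chi\in\Hom(\I_A/A^\times\Xi,\Q/\Z).$$
\end{definition}

All characters $\chi_i$ which occur here have conductor dividing $\m\q$.

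\begin{thm}\label{brauer}
One has $X(\A_F)^{b(\Xi)}=\Stab(\X)\cdot X(F)$. In particular,
$$\X(o_F)\neq\emptyset\quad\text{if and only if}\quad\X(\OO)^{b(\Xi)}\neq\emptyset.$$
\end{thm}
\begin{proof}
We evaluate as in the proof of Theorem 2.4 in \cite{WX2}. Corestriction preserves local invariants, and the invariant of a local cyclic algebra $(\chi_i,\alpha)$ is the value of $\chi_i$ on the norm residue symbol of $\alpha$. Therefore
$$\sum_{\p\in\Omega_F}{\rm inv}_\p\,\beta_\chi(x_\p)=\chi(x)\quad\text{for }x\in X(\A_F).$$
So $X(\A_F)^{b(\Xi)}=X(\A_F)\cap A^\times\Xi$, and the first assertion is (\ref{eq}). The second follows because $\Stab(\X)$ preserves $\X(\OO)$.
\end{proof}

For $\X=\mathbf G_{1,\m}$ this describes $G(F)G(\m)$ by finitely many classes of bounded conductor. It is a quantitative form of the strong approximation theorem (Theorem 3.2 in \cite{WX2}).

For a torus, the role of $\q$ is only to write the classes as corestrictions of cyclic algebras, so that they are evaluated by Artin symbols. This is shown by the next statement, which can also be derived from \cite{Ha}.

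\begin{prop}
Suppose $G$ is a torus, and let $H$ be the ray class field of $E$ modulo $\m$. Then $\mathfrak s=\ker[\Br_a(X)\to\Br_a(X_H)]$ is finite and contains the image of $b(\Xi)$. Hence $\X(o_F)\neq\emptyset$ if and only if $\X(\OO)^{\mathfrak s}\neq\emptyset$.
\end{prop}
\begin{proof}
Since ${\rm Pic}(X_{\bar F})=0$ and $\bar F[X]^\times/\bar F^\times=\hat G$, the Hochschild-Serre spectral sequence embeds $\Br_a(X)$ in $H^2(F,\hat G)$, and likewise over $H$. As $H^1(H,\hat G)=0$, the group $\mathfrak s$ embeds in the finite group $H^2(\Gal(H/F),\hat G)$.

Let $\alpha\in H^2(F,\hat G)$ be the image of $\beta_\chi$ and $y$ be a cocharacter of $G_E$. By the projection formula, $y^*({\rm res}_E\,\alpha)\in H^2(E,\Z)$ corresponds to the idele class character $z\mapsto\chi(N_{E/F}\,y(z))$. This character is trivial on $U(\m)$, because $N_{E/F}\,y(U(\m))\subseteq G(\m)\subseteq\Xi$. So it is split by $H$. Letting $y$ run over a basis of the cocharacters gives ${\rm res}_H\,\alpha=0$.
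\end{proof}

\section{Necessity of auxiliary primes}

In this section constants may depend on (\ref{res}), $\mu$, $E$ and the set $S$ below, but not on the model. For a prime $p\mid l$ we write $\E_p$ and $V_p=\E\otimes\Q_p$ additively. If $\m$ is neat, $\E(\m)_p$ is identified with a lattice in $V_p$. By flatness, $P\pt{B_p}=P\pt B\otimes\Z_p$, and likewise for $T$.

Let $S$ be a finite set of finite primes of $F$. Let $R_p$ be the product of the rings $o_{E_{\mathfrak P}}$ over the primes $\mathfrak P$ of $E$ which divide $p$ and lie above $S$. The $p$-adic logarithm gives a $\Gamma$-homomorphism, and we put
$$\Delta_p(S)=\ker[\log:V_p\longrightarrow R_p\otimes\Q].$$
Thus $\Delta_p(\emptyset)=V_p$. If $S$ contains all primes above $p$, then $\Delta_p(S)=0$ is Leopoldt's conjecture for $E$ at $p$.

\begin{definition}\label{suff}
The set $S$ is sufficient if $\nu:P\pt L\to T\pt L$ is surjective for every $p\mid l$ and every $\Gamma$-stable finitely generated $\Z_p$-submodule $L$ of $\Delta_p(S)$.
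\end{definition}

We first show that every $\Gamma$-stable lattice comes from a congruence subgroup, up to scaling. Fix a prime $\m_0$ of $F$ not dividing $wl$ and put $\Lambda_0=\E(\m_0)_p$. Submodules of $\Lambda_0$ are also regarded as submodules of $\E_p$.

\begin{lem}\label{lattice}
Let $p\mid l$, suppose $V_p\neq0$, and let $\Lambda$ be a $\Gamma$-stable lattice of full rank in $V_p$. For every large integer $a$ there is a multiple $\m_a$ of $\m_0$, prime to $l$, such that
$$\E(\m_a)_p=p^a\Lambda,\qquad p^a\ll e(\m_a)\ll p^a,\qquad \log N\m_a\ll a .$$
The implied constants may depend on $\Lambda$.
\end{lem}
\begin{proof}
A star denotes the dual lattice in $Y\otimes\Q_p$. Scaling $\Lambda$ by a power of $p$ only shifts $a$, so we may assume $\Lambda^*\subseteq wY_p$. Since $Y$ is dense in $Y_p$, there are $\phi_1,\dots,\phi_r\in Y$ such that the $w\phi_j$ form a basis of $\Lambda^*$. Fix a power $k>1$ of $p$ with $k\Lambda_0^*\subseteq p\Lambda^*$.

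Choose $i\geq1$ such that $E_k\cap\Q(\zeta_{l^i})$ is as large as possible, and let $h$ be the part of $l^i$ prime to $p$. For large $a$, Lemma \ref{prime} applies with $M=lhp^a$ and $b=1+hp^a$. It gives $(\phi_j,k)$-primes $\QQ_j$ above prime numbers $q_j$ such that $\log q_j\ll a$ and $(q_j-1)/hp^a$ is an integer prime to $l$. Let $\m_a$ be the least common multiple of $\m_0$ and the ideals $\QQ_j\cap o_F$. Then $e(\m_a)$ is the least common multiple of $e(\m_0)$ and $hp^a$. This proves the estimates.

We may assume $k\mid p^a$. As in the proof of Theorem \ref{main}, there are primitive $p^a$-th roots of unity $\xi_j\in o_E/\QQ_j$ and homomorphisms $\psi_j$ from the free abelian group $\E(\m_0)$ to $\Z$ such that
$$u^{(q_j-1)/p^a}\equiv\xi_j^{\psi_j(u)}\bmod\QQ_j\quad\text{and}\quad\psi_j-w\phi_j\in k\Lambda_0^*\subseteq p\Lambda^*.$$
So the $\psi_j$ also form a basis of $\Lambda^*$. Since $p^a$ is the exact power of $p$ dividing $q_j-1$, the kernel of $\Lambda_0\to\prod_j(o_E/\QQ_j)^\times\otimes\Z_p$ is $\Lambda_0\cap p^a\Lambda$. This is $p^a\Lambda$ for large $a$. The module $\E(\m_a)_p$ is the intersection of the $\Gamma$-conjugates of this kernel, and $\Lambda$ is $\Gamma$-stable.
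\end{proof}

The group $P\pt{\E_p}=o_A^\times\otimes\Z_p$ is the Sylow $p$-subgroup of the profinite completion of $o_A^\times$. Hence each $x\in P\pt{\E_p}$ has an image $x_\p\in o_{A_\p}^\times$ at every finite prime $\p$.

\begin{lem}\label{test}
Let $x\in2P\pt{\E_p}$ and let $\m$ be neat and prime to $p$. Let $g\in\I_A$ have components $x_\p$ at the primes $\p\mid\m$ and $1$ elsewhere.

(1) If $\Xi$ is an open subgroup of $\I_A$ and $x_\p$ is trivial in $I_\p(\Xi)$ for all finite $\p\nmid\m$, then $g\in A^\times\Xi$.

(2) If $\nu(x)$ lies in $T\pt{\E(\m)_p}$ but not in $\nu(P\pt{\E(\m)_p})$, then $g$ lies in $G(\A_F)$ but not in $G(F)G(\m)$.
\end{lem}
\begin{proof}
(1) Let $\tilde x$ be the idele with components $x_\p$ at all finite primes and $1$ at infinity. It is the limit of the finite parts of a sequence of squares $u_j^2$ with $u_j\in o_A^\times$. The infinite part of $u_j^2$ lies in the identity component of $\I_A$, hence in $\Xi$. Since $A^\times\Xi$ is closed, it contains $\tilde x$. For the same reason it contains the convergent product $\prod_{\p\nmid\m}x_\p=\tilde xg^{-1}$.

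(2) Let $\p\mid\m$. The pro-$p$ group $\E(\m)_p$ maps into the principal units of $E\otimes_FF_\p$. This map is trivial because $\p\nmid p$. So $\nu(x_\p)=1$, and $g\in G(\A_F)$.

Suppose $g\in\gamma G(\m)$ with $\gamma\in G(F)$. Then $\gamma\in o_A^\times$, and $x-\gamma\otimes1$ lies in the kernel of $o_A^\times\otimes\Z_p\to(o_A/\m o_A)^\times\otimes\Z_p$. This kernel is $P\pt{\E(\m)_p}$. But $\nu(x-\gamma\otimes1)=\nu(x)$, contrary to the assumption.
\end{proof}

We say that an open subgroup $\Xi$ of $\I_A$ {\it obstructs} $\X$ if $\X(\OO)\cap A^\times\Xi=\emptyset$. This means that the corresponding Artin condition excludes all local solutions. If $X=G$ and $\X(o_F)=\emptyset$, then every $\X$-admissible group obstructs $\X$.

\begin{thm}\label{dich}
(1) Suppose $S$ is sufficient. Then there is a power $c_1$ of $l$ such that every model $\X$ of level $\m$ has a strongly admissible group of conductor dividing $\m\cdot(c_1e)_S$. Here $(c_1e)_S$ is the part of the ideal $c_1e(\m)\,o_F$ supported on $S$.

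(2) Suppose $S$ is not sufficient. Then there are a prime $p\mid l$, a number $\delta>0$ and a sequence of models $\X_a$ with generic fiber $G$, of levels $\m_a$ and without integral points, such that
$$e(\m_a)\to\infty,\qquad e(\m_a)\geq(N\m_a)^\delta,$$
and the following holds. For every $\Xi$ which obstructs $\X_a$, in particular for every $\X_a$-admissible $\Xi$, there is a finite prime $\p\notin S$ with $\p\nmid\m_a$ such that $I_\p(\Xi)$ has an element of $p$-power order at least $\delta\,e(\m_a)$.
\end{thm}
\begin{proof}
(1) For $p\mid l$, let $J$ be the image of $T\pt{\E_p}$ in $T\pt{R_p\otimes\Q}$ under $\log$. It is a lattice in $\Q_pJ$. So there is $h\geq2$, the same for all $p\mid l$, with
$$\Q_pJ\cap p^hT\pt{R_p}\subseteq J.$$
Put $c_1=l^{h+1}$ and $\n=\m\cdot(c_1e)_S$. We verify (\ref{lift}) for $U=U(\n)$. Since $l$ kills $T\pt{\E(\m)}/\nu(P\pt{\E(\m)})$, it is enough to do so after tensoring with $\Z_p$ for each $p\mid l$.

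Let $z\in T\pt{\E(\n)_p}$. Then $\log z\in c_1e\,T\pt{R_p}$, so $\log z\in leJ$. Hence
$$z=z_1+le\,z_2\quad\text{with}\quad z_1,z_2\in T\pt{\E_p}\ \text{ and }\ \log z_1=0.$$
As $e\E_p\subseteq\E(\m)_p$, the element $le\,z_2=\nu(\mu(ez_2))$ lies in $\nu(P\pt{\E(\m)_p})$. It follows that $z_1\in T\pt L$ for $L=\E(\m)_p\cap\Delta_p(S)$. Since $S$ is sufficient, $z_1$ lies in $\nu(P\pt{\E(\m)_p})$ as well. Lemma \ref{crit} gives the result.

(2) Choose $p\mid l$, $L\subseteq\Delta_p(S)$ and $z\in T\pt L$ with $z\notin\nu(P\pt L)$. Let $L'$ be a $\Gamma$-stable lattice of full rank in a $\Gamma$-stable complement of $\Q_pL$ in $V_p$, and put $\Lambda=L\oplus L'$. After multiplying $L$, $L'$ and $z$ by one power of $p$, we may assume $\Lambda\subseteq\Lambda_0$.

The image of $L$ in $o_{E_{\mathfrak P}}^\times$ is finite for every $\mathfrak P$ above $S$. Indeed, it is killed by the logarithm if $\mathfrak P\mid p$, and the Sylow $p$-subgroup of $o_{E_{\mathfrak P}}^\times$ is finite otherwise. Scaling again, we may assume that all these images are trivial.

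Let $\m_a$ be given by Lemma \ref{lattice}, with $a$ so large that $p^a/l\in2\Z_p$. Put
$$y=\mu(z)\in P\pt L\quad\text{and}\quad x=(p^a/l)\,y.$$
Then $\nu(x)=p^az\in T\pt{p^a\Lambda}$. This element is not in $\nu(P\pt{p^a\Lambda})$, since division by $p^a$ and projection to $L$ would then lift $z$. Let $g$ be the idele of Lemma \ref{test} and $\X_a=\mathbf G_{g,\m_a}$. By Lemma \ref{test} (2), this model is defined and has no integral point.

If $\Xi$ obstructs $\X_a$, then $g\notin A^\times\Xi$. By Lemma \ref{test} (1), there is a finite $\p\nmid\m_a$ such that $x_\p$ is not trivial in $I_\p(\Xi)$. Our choice of $L$ forces $\p\notin S$. The order of $y_\p$ in $I_\p(\Xi)$ is a power of $p$ which does not divide $p^a/l$ in $\Z_p$, so it exceeds $p^a/l$. The estimates of Lemma \ref{lattice} now give $\delta$.
\end{proof}

For a model $\X$ of level $\m$, let $n(\X,\m)$ be the least positive integer $n$ such that some $\X$-admissible group has conductor dividing $n\m$. Theorem \ref{main} gives $n(\X,\m)\leq(2D_Ee)^C$ in all cases.

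\begin{cor}\label{size}
(1) If $\emptyset$ is sufficient, then $n(\X,\m)=1$ for all $\X$ and $\m$.

(2) If $\emptyset$ is not sufficient, then for every $\epsilon>0$ the models of Theorem \ref{dich} (2) satisfy $n(\X_a,\m_a)\gg_\epsilon e(\m_a)^{1-\epsilon}$. In particular $n(\X_a,\m_a)\gg(N\m_a)^{\delta/2}$.

(3) If Leopoldt's conjecture holds for $E$ at all $p\mid l$, for example if $E/\Q$ is abelian, then $n(\X,\m)\ll e(\m)$ for all $\X$ and $\m$.
\end{cor}
\begin{proof}
Parts (1) and (3) follow from Theorem \ref{dich} (1), applied to $\emptyset$ and to the set of primes dividing $l$. Leopoldt's conjecture for abelian fields is a theorem of Brumer \cite{Br}.

For (2), let $\Xi$ be admissible of conductor dividing $n\m_a$, and take $\p$ as in Theorem \ref{dich} (2). Then $I_\p(\Xi)$ is a quotient of $(o_{A_\p}/n)^\times$. If $\p\mid p$, the exponent of this group is $\ll n$. Otherwise $\p$ lies above a prime number $q\mid n$ with $q\neq p$, and the $p$-part of the exponent divides $q^d-1$. Here $d\geq2$ because $V_p\neq0$. For $f\in\Z[x]$ of degree at least $2$ without multiple roots, the $p$-part of a non-zero value $f(q)$ is $\ll_{f,p,\epsilon}q^{1+\epsilon}$ by the $p$-adic Roth theorem (Theorem 2.1 (i) in \cite{BEG}). In both cases $e(\m_a)\ll_\epsilon n^{1+\epsilon}$.
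\end{proof}

\begin{rem}
Suppose $F$ has more than $\dim T$ complex places. Then $\E\otimes\Q$ contains $\Q[\Gamma]^{\dim T}$, so one can take $L\cong\hat T_p$ in Definition \ref{suff} for $S=\emptyset$. If $\emptyset$ is sufficient, the identity of $\hat T$ therefore extends to $\hat P$ over every $\Z_p$, hence over $\Z$. So for such $F$ auxiliary primes are needed unless (\ref{res}) splits.
\end{rem}

The number of prime factors of $\q$ in Theorem \ref{main} is also optimal.

\begin{prop}\label{number}
For every number field $F$ there are a torus $G$, a sequence (\ref{res}) and a neat ideal $\m$ such that every $\mathbf G_{1,\m}$-admissible group is ramified at $s$ or more primes of $F$ not dividing $\m$.
\end{prop}
\begin{proof}
Let $F'$ be a quadratic extension of $F$ generated by the square root of a positive rational number. Then $o_{F'}^\times$ has rank $2s-1$. Choose an odd prime number $p$ which splits completely in $F'$ and a field extension $A/F'$ of degree $p$. Let $T=R_{F'/F}(\G_m)$, let $\nu=N_{A/F'}$, and let $\mu$ be the inclusion. Then $l=p$ and $G=\ker\nu$ is a torus.

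The subspace $o_{F'}^\times\otimes\Q_p$ of $V_p$ is $\Gamma$-stable. Choose $\Gamma$-stable lattices of full rank, $L$ in this subspace and $L'$ in a $\Gamma$-stable complement, with $\Lambda=L\oplus L'\subseteq\Lambda_0$. Then
$$T\pt\Lambda=L\quad\text{and}\quad\nu(P\pt\Lambda)=pL.$$
Take $\m=\m_a$ from Lemma \ref{lattice} with $a\geq1$.

Suppose an admissible $\Xi$ is unramified outside $\m$ and a set $Q$ of at most $s-1$ primes. At most $2s-2$ primes of $F'$ lie above $Q$, and at each of them the Sylow $p$-subgroup of the local units is procyclic. So the image of $L$ in the product of these local unit groups is generated over $\Z_p$ by $2s-2$ elements. As $L$ has rank $2s-1$, the kernel contains some $z\notin pL$. Both parts of Lemma \ref{test} apply to $x=p^{a-1}\mu(z)$. They give an element of $G(\A_F)\cap A^\times\Xi$ outside $G(F)G(\m)$, which is a contradiction.
\end{proof}

\section{Norm equations and sum of two squares}

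Let $A/F$ be a field extension of degree $l\geq2$. Take $T=\G_m$, $\nu=N_{A/F}$, and for $\mu$ the inclusion. The torsors are then the equations $N_{A/F}(x)=t$. Their models include the norm form equations with congruence conditions.

\begin{prop}\label{norm}
(1) The following holds if and only if $F$ is $\Q$ or imaginary quadratic: for all $\m$, every model of level $\m$ has an admissible group of conductor dividing $\m$.

(2) The following holds if and only if Leopoldt's conjecture is true for $F$ at all $p\mid l$: there is a finite set $S$ such that, for all $\m$, every model of level $\m$ has an admissible group unramified outside $S$ and $\m$.
\end{prop}
\begin{proof}
Here $T\pt L=L^\Gamma$. So $S$ is sufficient if $\Delta_p(S)^\Gamma=0$ for all $p\mid l$. Conversely, if $0\neq z\in\Delta_p(S)^\Gamma$ and $L=\Z_pz$, then $\nu:P\pt L\to T\pt L$ is multiplication by $l$ on $L$, which is not surjective. Moreover
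$$\Delta_p(S)^\Gamma=\ker\Big[\log:o_F^\times\otimes\Q_p\longrightarrow\prod_{\p\in S,\ \p\mid p}F_\p\Big].$$
Thus $\emptyset$ is sufficient exactly when $o_F^\times$ is finite. Some finite set is sufficient exactly when Leopoldt's conjecture holds for $F$ at all $p\mid l$. Now apply Theorem \ref{dich}.
\end{proof}

\begin{cor}\label{leo}
Leopoldt's conjecture holds for all number fields and all primes if and only if every sequence (\ref{res}) over every number field has a finite set of auxiliary primes which serves for all models, in the sense of Proposition \ref{norm} (2).
\end{cor}
\begin{proof}
Under Leopoldt's conjecture the set of primes dividing $l$ is sufficient, and Theorem \ref{dich} (1) applies. For the converse, use Proposition \ref{norm} (2) for an extension of $F$ of degree $p$.
\end{proof}

In particular, suppose $\sqrt{-1}\notin F$. The models of the equations $x^2+y^2=t$ over $F$ then admit a fixed set of auxiliary primes if and only if Leopoldt's conjecture holds for $F$ at $2$. We finish with an example in which the growth of the ramification can be seen directly.

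Let $F=\Q(\sqrt5)$, $A=E=F(\sqrt{-1})$ and $\varepsilon=(1+\sqrt5)/2$. For $k=2^a$ with $a\geq3$, put $m_k=\varepsilon^{k/2}+\varepsilon^{-k/2}$. These are the Lucas numbers $7,47,2207,\dots$. They satisfy $m_{2k}=m_k^2-2$ and are prime to $6$.

\begin{exa}
The system
$$x^2+y^2=\varepsilon^{2k},\qquad x\equiv1,\quad y\equiv0\bmod 3m_k$$
is solvable over $o_{F_\p}$ for all $\p$, but not over $o_F$. Suppose the Artin symbol of $x+y\sqrt{-1}$ in a finite abelian extension of $A$ is non-trivial for all families of local solutions. Then this extension has ramification index divisible by $2k$ at some prime not dividing $3m_k$. For any prime factor $q$ of $m_{2k}$, the ray class field modulo $3m_kq$ is such an extension.
\end{exa}
\begin{proof}
Since $o_A=o_F[\sqrt{-1}]$ and $w=4$, the system defines a model of level $\m=3m_ko_F$. From $\varepsilon^4+1=3\varepsilon^2$ and $\varepsilon^k+1=m_k\varepsilon^{k/2}$ we get
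$$\varepsilon^k\equiv1\bmod3\quad\text{and}\quad\varepsilon^k\equiv-1\bmod m_k.$$
So $(-\varepsilon^k,0)$ is a solution at the primes dividing $m_k$, and $(\varepsilon^k,0)$ is a solution at all other places. If $x,y\in o_F$ solve the equation, then $x\varepsilon^{-k}$ and $y\varepsilon^{-k}$ have all their conjugates in $[-1,1]$. Hence $(x,y)$ is $(\pm\varepsilon^k,0)$ or $(0,\pm\varepsilon^k)$, and none of these satisfies the congruences.

The local solutions above form the idele $\varepsilon^kg$, where $g$ is attached by Lemma \ref{test} to $\varepsilon\otimes k\in o_A^\times\otimes\Z_2$. Let $\Xi$ be the norm group of an extension as in the statement, so that $g\notin A^\times\Xi$. By Lemma \ref{test} (1), there is a prime of $A$ not dividing $\m$ at which $\varepsilon\otimes k$ has non-trivial image in the inertia group. The image of $\varepsilon\otimes1$ there has order divisible by $2k$.

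Finally, the units of $F$ congruent to $1$ modulo $\m$ are the powers of $\varepsilon^{2k}$. Since $\varepsilon^{2k}\equiv-1\bmod q$, those congruent to $1$ modulo $\m q$ are the powers of $\varepsilon^{4k}=N_{A/F}(\varepsilon^{2k})$. So (\ref{lift}) holds for $U=U(\m q)$. The last assertion follows from Lemma \ref{crit} as in Corollary \ref{ray}.
\end{proof}

\end{document}
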